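\documentclass[11pt, letterpaper]{amsart}
\usepackage{amssymb, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\qprob}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Lb}{\mathbb{L}}
\newcommand{\lz}{\Lb^0}
\newcommand{\lzp}{\Lb^0_+}
\newcommand{\X}{\mathcal{X}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\indic}{\mathbb{I}}
\newcommand{\conv}{\mathsf{conv}}
\newcommand{\soco}{\mathsf{sc}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\bra}[1]{\left[#1\right]}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title{Uniform integrability in $\lz$ via nearest points}
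\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kardaras characterised the sets of random variables that are uniformly integrable under some equivalent probability, and deduced that, for convex, solid and bounded sets, this property amounts to local convexity of the topology of convergence in probability. We give a short proof of both theorems. Beyond basic integration theory, it uses only the existence of nearest points in closed convex subsets of $\Lb^2$, and it produces the density of the new probability explicitly from these points.
\end{abstract}

\maketitle

\section*{Introduction}

Uniform integrability is the hypothesis that turns convergence in probability into convergence in mean. The topology of convergence in probability on the space $\lz$ of random variables is unaffected by an equivalent change of measure, whereas uniform integrability may be gained or lost in such a change. One is therefore led to ask which sets $\X \subseteq \lz$ are uniformly integrable under \emph{some} probability $\qprob$ equivalent to the given probability $\prob$.

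Following joint work with \v{Z}itkovi\'c on sequences \cite{KZ13}, Kardaras \cite{Kar14} answered this question. His first theorem says that $\qprob$ exists unless a fixed non-zero $Y \geq 0$ can be dominated, for every $n$, by a convex combination of the tails $(|X| - n)_+$, $X \in \X$. His second theorem, a consequence of the first, says that for convex, solid and bounded $\X$ the existence of $\qprob$ is equivalent to local convexity of the $\lz$-topology on $\X$. The construction of $\qprob$ in \cite{Kar14} rests on three substantial results about the non-locally convex space $\lz$: the bipolar theorem of Brannath and Schachermayer, their decomposition of a convex set into a bounded and a hereditarily unbounded part \cite{BS99}, and the existence of num\'eraires \cite{Kar12}.

The simplest earlier treatment known to us is that of Gao, Leung and Xanthos \cite[Corollary 2.5]{GLX18}, which concerns the second theorem. They prove a local version of the Hahn--Banach theorem, apply it in the normed function space generated by $\X$, represent the resulting functionals by densities, and reach a strictly positive functional by exhaustion. They return to that theorem in \cite{GLX19}, a paper whose method combines a preliminary change of measure making $\X$ bounded in $\Lb^1$, the Hahn--Banach theorem, and exhaustion. In the second theorem, boundedness and small convex neighbourhoods of zero are available as hypotheses; in the first, neither is given.

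Here the first theorem is proved directly, in three short steps. Let $F_n$ be the best $\Lb^2$-approximation of the constant $1$ from the closed, convex and solid hull of the tails at level $n$. The hypothesis forces $F_n \to 0$. The inequality characterising a nearest point shows that, on the event $\set{F_n \leq 1/2}$, all tails at level $n$ have integral at most $2 \E[F_n]$. Finally, along a subsequence these events occur from some random level $R$ onwards, and $1/R$ is the required density, up to normalisation. No duality theory in $\lz$, extension or representation of functionals, compactness theorem or exhaustion argument is involved, and there is no need to show beforehand that $\X$ is bounded in any sense.

\smallskip

Section \ref{sec: setting} fixes notation and recalls the nearest-point theorem. Section \ref{sec: UI} proves the first theorem and comments on the origins of the ideas used. Section \ref{sec: lc} derives the second theorem.

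\section{Probabilistic Setting and Notation} \label{sec: setting}

We work on an arbitrary probability space $(\Omega, \mathcal{F}, \prob)$, identify random variables that agree almost surely, and put $\N = \set{1, 2, \ldots}$. The space $\lz$ of real-valued random variables carries the metrisable topology of convergence in probability, and $\lzp$ is its non-negative cone. Equivalence of probabilities is written $\qprob \sim \prob$. Expectation under $\prob$ is denoted by $\E$, expectation under $\qprob$ by $\E_\qprob$, and the norm of $\Lb^2 = \Lb^2(\prob)$ by $\norm{\cdot}$. We write $x_+ = x \vee 0$.

A set $\X \subseteq \lz$ is \textsl{bounded} if $\sup_{X \in \X} \prob[|X| > n] \to 0$ as $n \to \infty$, and \textsl{uniformly $\qprob$-integrable} if $\sup_{X \in \X} \E_\qprob \bra{|X| \indic_{\set{|X| > n}}} \to 0$. A set $\C \subseteq \lzp$ is \textsl{solid} if $0 \leq Y \leq Z \in \C$ implies $Y \in \C$. For any $\C \subseteq \lzp$, we write $\conv\, \C$ for its convex hull and $\soco\, \C$ for the set of those $Y \in \lzp$ that are dominated by a member of $\conv\, \C$. The set $\soco\, \C$ is convex and solid.

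The one fact that we need from functional analysis is the following; see \cite[Theorem 5.2]{Bre11}.

\begin{prop} \label{prop: nearest}
Let $\K \subseteq \Lb^2$ be non-empty, convex and norm-closed, and let $G \in \Lb^2$. Then $\K$ has a point $F$ nearest to $G$, and $\E \bra{(G - F)(Z - F)} \leq 0$ for every $Z \in \K$.
\end{prop}

(Recall that a minimising sequence is Cauchy by the parallelogram law, and that the inequality comes from differentiating $\norm{G - F - t(Z - F)}^2$ at $t = 0$.)

\section{The Structural Condition for Uniform Integrability under an Equivalent Probability} \label{sec: UI}

\subsection{The first theorem}

As in \cite{Kar14}, it is convenient to express uniform integrability through the tails $(|X| - n)_+$.

\begin{prop} \label{prop: tails}
A non-empty set $\X \subseteq \lz$ is uniformly $\qprob$-integrable, for a given $\qprob \sim \prob$, exactly when $\inf_{n \in \N} \sup_{X \in \X} \E_\qprob \bra{(|X| - n)_+} = 0$.
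\end{prop}

\begin{proof}
Use $\frac12 |X| \indic_{\set{|X| > 2n}} \leq (|X| - n)_+ \leq |X| \indic_{\set{|X| > n}}$, where all terms are non-increasing in $n$.
\end{proof}

Given a non-empty $\X \subseteq \lz$, put
\begin{equation} \label{eq: On}
\Op_n := \soco \set{(|X| - n)_+ \mid X \in \X}, \qquad n \in \N.
\end{equation}
These sets are convex and solid, and $0 \in \Op_{n+1} \subseteq \Op_n$. The next statement is \cite[Theorem 2.2]{Kar14}, in the general form of \cite[Remark 2.3]{Kar14}.

\begin{thm}[Kardaras] \label{thm: UI}
For every non-empty $\X \subseteq \lz$, the two conditions below are equivalent.
\begin{enumerate}
\item $\bigcap_{n \in \N} \Op_n = \set{0}$.
\item $\X$ is uniformly $\qprob$-integrable for some probability $\qprob \sim \prob$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (2), and let $Y \in \bigcap_{n} \Op_n$. Then $\E_\qprob[Y] \leq \sup_{X \in \X} \E_\qprob \bra{(|X| - n)_+}$ for every $n$, so $Y = 0$ by Proposition \ref{prop: tails}. This gives (1).

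Now assume (1). Let $\K_n$ be the norm closure of $\Op_n \cap \Lb^2$ in $\Lb^2$, and let $F_n \geq 0$ be the point of $\K_n$ nearest to the constant $1$. By Proposition \ref{prop: nearest},
\begin{equation} \label{eq: nearest}
\E \bra{(1 - F_n)(Z - F_n)} \leq 0 \qquad \text{for all } Z \in \K_n.
\end{equation}

\smallskip
\noindent \emph{Step 1: the nearest points tend to zero.}
For $m \geq n$ we have $F_m \in \K_n$. Expanding the square of $1 - F_m = (1 - F_n) - (F_m - F_n)$ and using \eqref{eq: nearest}, we get
\[
\norm{F_m - F_n}^2 \leq \norm{1 - F_m}^2 - \norm{1 - F_n}^2 .
\]
The numbers $\norm{1 - F_n}^2$ are thus non-decreasing, and they are at most $1$ because $0 \in \K_n$. Hence $(F_n)$ is Cauchy in $\Lb^2$, and its limit $F$ lies in every $\K_n$. Choose $Z_n \in \Op_n$ with $\norm{Z_n - F} \leq 2^{-n}$, so that $Z_n \to F$ almost surely. For all $m$ and $n$,
\[
0 \leq \inf_{k \geq m} Z_k \leq Z_{m \vee n} \in \Op_n.
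\]
Solidity and (1) give $\inf_{k \geq m} Z_k = 0$ for each $m$. Therefore $F = \liminf_k Z_k = 0$, and $\E[F_n] \to 0$.

\smallskip
\noindent \emph{Step 2: the tails are small on $B_n := \set{F_n \leq 1/2}$.}
For $X \in \X$ and $k \in \N$, the bounded random variable $Z = \big( k \wedge (|X| - n)_+ \big) \indic_{B_n}$ belongs to $\Op_n$, hence to $\K_n$. By \eqref{eq: nearest},
\[
\tfrac12 \E[Z] \leq \E \bra{(1 - F_n) Z} \leq \E \bra{(1 - F_n) F_n} \leq \E[F_n].
\]
Letting $k \to \infty$, we obtain by monotone convergence
\begin{equation} \label{eq: small}
\E \bra{(|X| - n)_+ \indic_{B_n}} \leq 2 \E[F_n] \qquad \text{for all } X \in \X \text{ and } n \in \N.
\end{equation}

\smallskip
\noindent \emph{Step 3: the density.}
Choose an infinite set $S \subseteq \N$ with $\sum_{m \in S} \E[F_m] < \infty$. Then $\sum_{m \in S} F_m$ is almost surely finite, and so is
\[
R := \min \set{r \in S \mid F_m \leq 1/2 \text{ for all } m \in S \text{ with } m \geq r}.
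\]
For $n \in S$ and $X \in \X$ we have the pointwise bound
\begin{equation} \label{eq: pointwise}
\frac{(|X| - n)_+}{R} \ \leq \ \indic_{\set{R > n}} + \sum_{m \in S, \, m \geq n} (|X| - m)_+ \indic_{B_m}.
\end{equation}
Indeed, where $R \leq n$, the left side is at most $(|X| - n)_+$, which is the term $m = n$ of the sum. Where $R > n$, it is at most $|X| / R \leq 1 + (|X| - R)_+$, and $(|X| - R)_+$ is the term $m = R$. Taking expectations in \eqref{eq: pointwise} and using \eqref{eq: small},
\[
\sup_{X \in \X} \E \bra{\frac{(|X| - n)_+}{R}} \ \leq \ \prob[R > n] + 2 \sum_{m \in S, \, m \geq n} \E[F_m],
\]
and the right side tends to zero as $n \to \infty$ in $S$. Since $0 < 1/R \leq 1$, the formula
\[
\frac{\ud \qprob}{\ud \prob} := \frac{1/R}{\E[1/R]}
\]
defines a probability $\qprob \sim \prob$. By Proposition \ref{prop: tails}, $\X$ is uniformly $\qprob$-integrable.
\end{proof}

\begin{rem}
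By Fatou's lemma, the bound on $\E_\qprob[Y]$ at the start of the proof persists for $Y$ in the $\lz$-closure of $\Op_n$. We thus recover the observation of \cite{Kar14} that condition (1) is unchanged if each $\Op_n$ is replaced by its $\lz$-closure.
\end{rem}

\subsection{Remarks on the proof of Theorem \ref{thm: UI}}

\subsubsection{Origins of the ideas}
Convergence of the nearest points of nested convex sets is classical; the same mechanism proves the Hilbert space version of Koml\'os' lemma in \cite[Section 2.1]{BSV12}. The use of solidity at the end of Step 1 is a condensed form of \cite[Lemma A.2]{Kar14}. Reading a change of measure off a first-order optimality condition is a familiar device in mathematical finance; see \cite{Rog94} and \cite{Kar12}. Densities that are constant on the pieces of a countable partition appear in \cite[Lemma 2.2]{KZ13} and \cite[Section 2]{GLX19}, where an $\Lb^1$-bound must be secured first.

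The simplification comes from two points, which we have not seen in earlier proofs. The single inequality \eqref{eq: nearest} yields both the convergence in Step 1 and the uniform estimate in Step 2, and thereby replaces all the duality. The weight $1/R$, through the bound $|X| / R \leq 1 + (|X| - R)_+$, removes the need for a preliminary $\Lb^1$-bound.

\subsubsection{On boundedness in $\Lb^1$}
The preliminary bound just mentioned is usually taken from the known fact that a non-empty, convex and bounded set $\C \subseteq \lzp$ is bounded in $\Lb^1(\qprob)$ for some $\qprob \sim \prob$; see \cite{Yan80} and \cite{BS99}. In the present approach this fact is a by-product. The sets $n^{-1} \soco\, \C$ are convex, solid and non-increasing, and boundedness makes their intersection $\set{0}$. Steps 1 and 2, run with these sets in place of $\Op_n$ and with $Z/n$, $Z \in \C$, in place of the tails, give $\E[F_n] \to 0$ and $\sup_{Z \in \C} \E[Z \indic_{B_n}] \leq 2 n \E[F_n]$. As $\prob[B_n] \to 1$, a density proportional to $\sum_{n} 2^{-n} \indic_{B_n}$ has the required properties.

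\section{Local Convexity of Solid Sets} \label{sec: lc}

\subsection{The second theorem}

One more standard notion enters the statement.

\begin{defn}
A sequence $(Y_n)_{n \in \N}$ consists of \textsl{forward convex combinations} of a sequence $(X_n)_{n \in \N}$ in $\lz$ if each $Y_n$ is a finite convex combination of $X_n, X_{n+1}, \ldots$
\end{defn}

The following is \cite[Theorem 3.2]{Kar14}. Its deduction from Theorem \ref{thm: UI} is that of Kardaras, except that working with domination in place of equality makes his proposition on convex hulls of solid sets \cite[Proposition 1.1]{Kar14} unnecessary.

\begin{thm}[Kardaras] \label{thm: lc}
Let $\X \subseteq \lzp$ be non-empty, convex, solid and bounded, and give it the relative $\lz$-topology. The five conditions below are equivalent.
\begin{enumerate}
\item If a sequence in $\X$ tends to zero, so does every sequence of its forward convex combinations.
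\item The point $0$ has a base of convex neighbourhoods in $\X$.
\item Every point of $\X$ has a base of convex neighbourhoods in $\X$.
\item For some $\qprob \sim \prob$, $\X$ is contained in $\Lb^1(\qprob)$ and its topology is that of $\Lb^1(\qprob)$.
\item For some $\qprob \sim \prob$, $\X$ is uniformly $\qprob$-integrable.
\end{enumerate}
\end{thm}

\begin{proof}
A uniformly $\qprob$-integrable sequence converges to a given limit in probability if and only if it does so in $\Lb^1(\qprob)$ \cite[Proposition 4.12]{Kal02}. Both topologies being metrisable, (5) implies (4). Balls of $\Lb^1(\qprob)$ meet $\X$ in convex sets, so (4) implies (3), of which (2) is a special case. A convex neighbourhood of $0$ that contains $X_k$ for all $k \geq n$ also contains their convex combinations, so (2) implies (1).

Assume (1), and let $Y \in \bigcap_n \Op_n$, with $\Op_n$ as in \eqref{eq: On}. For each $n$, choose a finite non-empty block of random variables of the form $(X - n)_+$, $X \in \X$, having a convex combination $Y_n \geq Y$. List the blocks one after another as a single sequence $(W_k)$, which lies in $\X$ by solidity. A term of the $n$th block is non-zero with probability at most $\sup_{X \in \X} \prob[X > n]$, so $W_k \to 0$ by boundedness. The $n$th block occupies positions $k \geq n$, so $(Y_n)$ consists of forward convex combinations of $(W_k)$. Thus $Y_n \to 0$, which forces $Y = 0$. Theorem \ref{thm: UI} now gives (5).
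\end{proof}

\subsection{A remark on signed random variables}

Solidity served only to ensure that $0$ and the tails $(|X| - n)_+$, $X \in \X$, belong to $\X$. With $|X|$ written for $X$ in its last paragraph, the proof therefore also covers non-empty, convex and bounded sets $\X \subseteq \lz$ that are solid in the two-sided sense, meaning that $X \in \X$ and $|Y| \leq |X|$ imply $Y \in \X$. This is the setting of \cite[\S 3.2.2]{Kar14} and \cite[Corollary 2.5]{GLX18}.

\end{document}
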